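# Simulating cosmological supercooling with a cold atom system at zero damping

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an analogue of an early universe phase transition in a two-component Bose gas. In the established scheme a modulated coupling creates the metastable state, but it also drives a parametric resonance. Suppressing the resonance needs about a thousand times the estimated thermal damping. We show that the damping requirement falls to zero when the modulation is replaced by a stationary gradient of the coupling across the trap. For the three-dimensional Gross–Pitaevskii equation, we prove that a true and a false vacuum exist and that neither has an exponentially growing mode at any wave number, with or without damping. An explicit criterion covers a previously proposed potassium trap. At weak coupling, we prove that the nonlinear dynamics and the nucleation barrier converge to those of the relativistic theory which the modulated scheme was designed to simulate.

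## I. Introduction

Experiments with coupled Bose condensates have realised the sine-Gordon field in one and two dimensions [1,2]. A natural next step is a field with a metastable minimum. Its decay by bubble nucleation [3] would model a supercooled phase transition in the early universe.

Fialko et al. [4] proposed to create such a minimum by rapidly modulating the coupling between two spin states. The time-averaged system has a false vacuum in the relative phase, and its thermal decay was studied in Ref. [5]. Braden et al. [6] showed that the modulation also excites short wavelengths by parametric resonance. Billam, Brown, Groszek and Moss [7] found that thermal damping $\gamma$ removes the resonance when

$$\gamma>\frac{4\delta}{\sqrt{4+\omega^2}},\tag{1}$$

where $\delta$ and $\omega$ are the dimensionless amplitude and frequency of the modulation. For their example with $\omega=5$, this requires $\gamma>0.039$. Their estimate for a potassium gas is $\gamma\le4.7\times10^{-5}$.

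Later work has gone in two directions. One keeps the system and raises $\omega$ until the unstable band lies above the cutoff of the simulation [8,9]. This relies on a short-distance damping mechanism whose nature is left open in Ref. [9]. The other changes the system. A spin-1 gas has a relativistic false vacuum without modulation, but needs three spin states and optical Raman beams [10]. Bubbles have been observed in a ferromagnetic superfluid [11], where the metastable variable is a non-relativistic magnetisation. For the relative phase of two components, the proposed route is still periodic driving [2].

In this paper we keep the two-component gas and the target field theory of Ref. [7], and reduce the threshold (1) to zero. The barrier is supplied by a stationary coupling which changes sign across the trap. Stability is proved in three dimensions, without time averaging, dimensional reduction or a momentum cutoff.

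That a spatially alternating coupling generates a second harmonic in the phase energy is known from magnetic multilayers and Josephson junctions [12]. The closest work is by Niederberger et al. [13]. They showed, by a frozen-density calculation and numerically, that a Raman coupling of zero mean locks the relative phase of two condensates at two degenerate values. We use this mechanism in the confined direction and add a bias to make a false vacuum. In a harmonic trap the density cannot be frozen, because its response cancels the effect completely in the absence of interactions. We show that repulsion always leaves a barrier, and we bound it explicitly.

Section II describes the system. Section III establishes stability and the relativistic limit. Section IV gives physical parameters, and Section V states what remains open. Two appendices contain the longer estimates.

## II. System

The atoms occupy a waveguide along $x$, with periodic boundary conditions and length $\mathcal L$. They are confined in the $(y,z)$ plane by an isotropic harmonic trap of frequency $\omega_\perp$. As in Ref. [7], both components have scattering length $a_s$ and the inter-component scattering is tuned to zero.

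Two resonant radio frequency (RF) fields are applied a quarter of a cycle apart. One is uniform, and the other has a node on the trap axis. In the rotating frame the coupling is independent of time,

$$H_{\rm RF}=-\tfrac12\hbar\,(\Omega_0\sigma_x+\Omega' y\,\sigma_y).\tag{2}$$

We measure length in units of $a_\perp=(\hbar/m\omega_\perp)^{1/2}$ and time in units of $1/\omega_\perp$. The field $\Psi=(\Psi_1,\Psi_2)$ is scaled by $\sqrt{2\rho_0}$, where $\rho_0$ is the line density per component. The parameters are

$$\alpha=2a_s\rho_0=\frac{\omega_0}{\omega_\perp},\qquad \nu=\frac{\Omega_0}{2\omega_\perp}=\alpha\epsilon^2,\qquad\kappa=\frac{\Omega'a_\perp}{2\omega_\perp},$$

where $\omega_0$ and $\epsilon$ are the interaction frequency and the mixing parameter of Ref. [7]. We also write $\beta=2\pi\alpha$.

Norms and inner products refer to the transverse plane, and $\langle A\rangle=\langle\Psi,A\Psi\rangle$. The densities $n=\Psi^\dagger\Psi$ and $S_i=\Psi^\dagger\sigma_i\Psi$ have transverse integrals $N$ and $s_i$. Up to a constant, the free energy is

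$$K=\int dx\left\{\tfrac12\|\partial_x\Psi\|^2+U[\Psi(x)]\right\},$$

$$U=\int d^2r\left\{\tfrac12|\nabla_\perp\Psi|^2+\tfrac12\Psi^\dagger\left[(y-\kappa\sigma_y)^2+z^2\right]\Psi-\mu n+\tfrac\beta2(n^2+S_z^2)-\nu S_x\right\}.\tag{3}$$

Completing the square has only shifted the chemical potential. The gradient therefore displaces the traps of the two $\sigma_y$ eigenstates by $\pm\kappa$. The equation of motion is

$$i\partial_t\Psi=(1-i\gamma)\,G,\qquad G=\delta K/\delta\overline\Psi,\qquad\gamma\ge0.\tag{4}$$

We consider finite-energy solutions, continuous in the energy norm. Along these, $K$ does not increase.

We choose $\mu$ so that the uncoupled ground state has $N=1$. Its profile $u$ is the normalised Gross–Pitaevskii minimiser, which is smooth, positive, radially decreasing and rapidly decaying [14]. It satisfies

$$Lu=0,\qquad L=h+\beta u^2-\mu,\qquad h=-\tfrac12\nabla_\perp^2+\tfrac12r^2.$$

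Adding the constant $\frac\beta2\int u^4$ to $U$ gives the exact expression

$$U=Q+I+\tfrac12\kappa^2N-\nu s_x-\kappa\langle y\sigma_y\rangle,\tag{5}$$

$$Q=\langle L\rangle\ge0,\qquad I=\tfrac\beta2\|n-u^2\|^2+\tfrac\beta2\|S_z\|^2.$$

The functional $U$ is weakly lower semicontinuous. Its sublevel sets are bounded in the transverse energy norm and compact in $L^2$. All the minima used below over weakly closed sets are therefore attained.

## III. Theoretical discussion

### A. Transverse response

Let $L_+=L+2\beta u^2$. Multiplying $u$ by $y$, and differentiating $Lu=0$, gives

$$L(yu)=-\partial_yu,\qquad L_+\partial_yu=-yu.\tag{6}$$

Let $\Delta$ be the spectral gap of $L$, and define

$$E=\int r^2u^2,\qquad\chi=2\langle yu,L^{-1}yu\rangle,\qquad v^{-2}=2\langle u,L_+^{-1}u\rangle.$$

Here $\chi$ measures the response of the relative phase to the gradient, and $v$ will be the sound speed. Appendix A proves that, for every $\alpha>0$,

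$$1+\tfrac89\alpha\le E^2\le1+\alpha,\qquad\mu\le\frac{3E^2-1}{2E},\qquad\int y^4u^2\le\tfrac98E^2,\qquad E^2\le\chi\le\frac E\Delta,\tag{7}$$

$$\Delta\ge\min\left\{3-\mu,\ \tfrac13\left[2-\mu+\sqrt{(2-\mu)^2+3}\right]\right\}.\tag{8}$$

In particular, $\chi>1$.

Any transverse field can be written as $\Psi=\zeta u+\eta$, with $\zeta\in\mathbb C^2$ and $\eta\perp u$. Then $Q\ge\Delta\|\eta\|^2$. Set

$$c_1^2=\frac{4E}\alpha,\qquad c_2^2=\frac4\Delta,\qquad c_3^2=2+\frac{2(E+\mu-1)}\Delta.$$

The appendix also proves, for every $\Psi$ and every one-component function $f$,

$$|N-1|,\ |s_z|\le c_1\sqrt I+c_2\sqrt{NQ},\tag{9}$$

$$N^2-|\mathbf s|^2\le c_2^2NQ,\tag{10}$$

$$|\langle f,yf\rangle|\le c_3\|f\|\,\langle f,Lf\rangle^{1/2}.\tag{11}$$

### B. Absence of parametric resonance

The first result needs no expansion in the coupling or in the interaction strength.

**Theorem 1.** *For every $\alpha>0$ and $\kappa>0$ there is a $\nu_*>0$ such that the following hold for $0<\nu<\nu_*$.*

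*(a) $U$ has a minimiser $\Phi_F$ on the open set $s_x<0$, the false vacuum. It has a global minimiser $\Phi_T$ with $s_x>0$ and strictly lower energy, the true vacuum.*

*(b) For every $\gamma\ge0$, neither state has an exponentially growing Bogoliubov mode at any longitudinal wave number.*

*(c) There is a $B_*>0$, independent of $\gamma$ and of $\mathcal L\ge1$, with the following property. A solution which starts with $s_x<0$ for all $x$ and with $K<K[\Phi_F]+B_*$ keeps $s_x<0$ for all $x$ at all later times.*

*Moreover, if*

$$\kappa^2(c_3^2-1)(c_1^2+2c_2^2)\le1,\tag{12}$$

*then (a)–(c) hold whenever*

$$0<\nu<\tfrac49\alpha\kappa^2-\tfrac32(1+\alpha)^{5/2}\kappa^4.\tag{13}$$

*Proof.* Let $U_\Sigma$ be the minimum of $U$ on the surface $s_x=0$. It does not depend on $\nu$. We first show that some field satisfies

$$s_x<0\quad\text{and}\quad U<U_\Sigma,\tag{14}$$

and then deduce (a)–(c) from this.

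*Arbitrary gradient.* Set $\nu=0$. Use components $\Psi_\pm$ in the $\sigma_y$ basis, with phases chosen so that $S_x=2\,{\rm Re}\,\overline\Psi_+\Psi_-$ and $S_z^2=4({\rm Im}\,\overline\Psi_+\Psi_-)^2$.

If one component vanishes, a translation by $\pm\kappa$ turns $U$ into $Q+I\ge0$. On the other hand, with $u_\pm=u(y\mp\kappa,z)$, the field $\Psi_\pm=u_\pm/\sqrt2$ has

$$U=-\tfrac\beta8\|u_+^2-u_-^2\|^2<0.$$

Both components of a global minimiser are therefore nonzero.

Replacing $\Psi_\pm$ by $|\Psi_\pm|$ cannot raise the kinetic energy, and it removes the $S_z^2$ term. So the moduli also minimise $U$, and they are strictly positive by the maximum principle. Equality of the two energies forces constant phases and $S_z=0$. The phase difference is then $0$ or $\pi$, so every global minimiser has $s_x\ne0$. Hence $\min U<U_\Sigma$.

The map $\Psi\mapsto\sigma_y\Psi$ reverses $s_x$ and preserves all terms of $U$ other than $-\nu s_x$. It supplies a minimiser with $s_x<0$, which satisfies (14) for all sufficiently small $\nu>0$.

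*Explicit range.* We claim that (12) implies $U_\Sigma\ge0$. Suppose that a field has $s_x=0$ and $U<0$. Put $p=s_y/N$ and

$$Z=\langle(\sigma_y-p)^2\rangle=N(1-p^2).$$

Move the origin of $y$ to $\kappa p$. This uses the rigid motion of a gas in a harmonic trap, as in Kohn's theorem [15]. With all quantities evaluated for the translated field, Eq. (3) becomes

$$U=Q+I+\tfrac12\kappa^2Z-\kappa\langle y(\sigma_y-p)\rangle.$$

Apply (11) to each of $\Psi_\pm$ and use the Cauchy–Schwarz inequality. This gives $|\langle y(\sigma_y-p)\rangle|\le c_3\sqrt{QZ}$. Since $U<0$,

$$Q\,(Q+2I+\kappa^2Z)\le\left(Q+I+\tfrac12\kappa^2Z\right)^2<\kappa^2c_3^2QZ.$$

Writing $W=Q+2I$ and using (12), we obtain

$$(c_1^2+2c_2^2)\,W<Z\le N.\tag{15}$$

If $N\le\frac12$, then (9) and (15) give

$$\tfrac12\le1-N\le\sqrt{(c_1^2+c_2^2)W/2}<\sqrt{N/2}\le\tfrac12,$$

which is impossible. If $N>\frac12$, then $s_x=0$ together with (9) and (10) gives

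$$Z=\frac{N^2-|\mathbf s|^2+s_z^2}N\le c_2^2Q+\left(c_1\sqrt{2I}+c_2\sqrt Q\right)^2\le(c_1^2+2c_2^2)W,$$

which contradicts (15). This proves the claim.

Now take a field whose relative phase twists across the trap,

$$\Psi=\frac u{\sqrt2}\left(e^{-i\phi/2},e^{i\phi/2}\right),\qquad\phi=\pi-qy,\qquad q=2\kappa E.$$

It has $Q=q^2/8$, $I=0$ and $N=1$. Using $y\sin qy\ge qy^2-q^3y^4/6$ and (7),

$$U\le\nu-\tfrac12\kappa^2(E^2-1)+\tfrac32\kappa^4E^5.$$

The right-hand side is negative under (13). Its negativity also implies $\kappa^2E^3<\frac13$, so that $-s_x=\int u^2\cos qy\ge1-\kappa^2E^3>0$. Thus (14) holds.

*Part (a).* By (14), a minimiser $\Phi_F$ on $s_x\le0$ lies in the interior of that set. The field $\sigma_y\Phi_F$ has energy lower by $2\nu|s_x|$. A global minimiser therefore has lower energy than $\Phi_F$, and it must have $s_x>0$.

*Part (b).* At a local minimiser, the Hessian $\mathsf H$ of $U$ is a non-negative, real-linear operator. A perturbation $f(y,z,t)\cos kx$ or $f(y,z,t)\sin kx$ obeys $\partial_tf=-(i+\gamma)\mathsf H_kf$, where $\mathsf H_k=\mathsf H+k^2/2$. Hence

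$$\frac d{dt}{\rm Re}\langle f,\mathsf H_kf\rangle=-2\gamma\|\mathsf H_kf\|^2\le0.\tag{16}$$

For $k\ne0$ the quadratic form is at least $k^2\|f\|^2/2$, so $f$ stays bounded. For $k=0$, Eq. (16) forces the form to vanish on any exponentially growing mode. That mode would lie in the kernel of $\mathsf H$ and be stationary, a contradiction.

*Part (c).* Choose $0<B<U_\Sigma-U[\Phi_F]$. The set

$$\mathcal A=\{s_x\le0,\ U\le U[\Phi_F]+B\}$$

is compact in $L^2$ and does not meet $s_x=0$. Let $d>0$ be its distance from that surface.

Consider the first time at which $s_x$ vanishes at some point $x_0$. At that time $U\ge U[\Phi_F]$ for every $x$. If no transverse slice lies in $\mathcal A$, then $K-K[\Phi_F]\ge B\mathcal L$. Otherwise, between $x_0$ and the nearest slice in $\mathcal A$, the excess energy density is at least

$$\tfrac12\|\partial_x\Psi\|^2+B\ge\sqrt{2B}\,\|\partial_x\Psi\|.$$

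This integrates to at least $\sqrt{2B}\,d$. Since $K$ cannot increase, we may take $B_*=\min(B,\sqrt{2B}\,d)$. ∎

When the projector and thermal noise of Ref. [7] are restored, a time-independent $K$ has the Gibbs distribution as a stationary state for every $\gamma>0$ [16]. The parametric amplification of noise discussed in Ref. [7] therefore has no counterpart here.

### C. Klein–Gordon limit

We now show that the gas simulates the same field theory as the modulated scheme. Fix $\alpha$, $\ell$ and $\bar\gamma\ge0$, and let $\epsilon\to0$ with

$$\mathcal L=\ell/\epsilon,\qquad\gamma=\epsilon\bar\gamma,\qquad\lambda^2=(\chi-1)\,\kappa^2/\nu\quad\text{fixed}.\tag{17}$$

Dots and primes denote derivatives with respect to $\bar t=\epsilon t$ and $\bar x=\epsilon x$. The relative phase is $\varphi=\arg(\overline\zeta_1\zeta_2)$, and we define

$$F[\varphi]=\int_0^\ell d\bar x\left\{\tfrac18\varphi'^2+V(\varphi)\right\},\qquad V=-\alpha\left(\cos\varphi+\tfrac12\lambda^2\cos^2\varphi\right).\tag{18}$$

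Up to normalisation and an additive constant, $V$ is the potential of Refs. [4,7]. It has a local minimum at $\varphi=\pi$ when $\lambda>1$.

The barrier between two states means the infimum, over continuous paths joining them, of the largest excess energy along the path.

**Theorem 2.** *Take the limit (17).*

*(a) For every $\lambda>1$ and all sufficiently small $\epsilon$, $U$ has a local minimiser with $\varphi\to\pi$ and a global minimiser with $\varphi\to0$. Both have the stability property of Theorem 1(b).*

*(b) The barrier of $K$ between these states is $\epsilon(\Delta F+o(1))$, where $\Delta F$ is the barrier of $F$ between $\varphi=\pi$ and $\varphi=0$.*

*(c) Consider solutions of (4) with $K\le M\epsilon$, for a fixed $M$. Suppose that initially $e^{i\varphi}$ converges uniformly and $2v^2s_z/\epsilon$ converges weakly in $L^2(d\bar x)$. Then $e^{i\varphi}$ converges uniformly on bounded intervals of $\bar t$. The limiting phase solves*

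$$v^{-2}\ddot\varphi+2\bar\gamma\dot\varphi-\varphi''+4V_{,\varphi}=0,\tag{19}$$

*with the two initial limits as data for $e^{i\varphi}$ and $\dot\varphi$.*

*Proof of (a) and (b).* Constants $C$ are independent of $\epsilon$.

*Bounds at low energy.* Equation (9) implies $N\le C(1+Q+I)$. Together with (5) and (11), this gives $U\ge\frac12(Q+I)-C\epsilon^2$. Thus $K\le M\epsilon$ implies

$$\int dx\left(\|\partial_x\Psi\|^2+Q+I\right)\le C\epsilon.\tag{20}$$

Equation (9) and $Q\ge\Delta\|\eta\|^2$ also show that $\|\eta\|$ and $\big||\zeta_j|-2^{-1/2}\big|$ are at most $C\sqrt{Q+I}$. The one-dimensional Sobolev inequality then gives, uniformly in $x$,

$$\|\eta\|+\big||\zeta_j|-2^{-1/2}\big|\le C\sqrt\epsilon.\tag{21}$$

In particular, $\varphi$ is well defined and depends continuously on $\Psi$.

*Lower bound.* Put $p=\zeta^\dagger\sigma_y\zeta/|\zeta|^2$ and $w=-\beta\kappa p\,\partial_y(u^2)$. Since $w$ is odd in $y$, completing a square gives

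$$I\ge\langle w\rangle-\|w\|^2/(2\beta).$$

By (6),

$$f\equiv(w-\kappa y\sigma_y)\,\zeta u=\kappa\left[p\,\zeta\,L\partial_yu-(\sigma_y-p)\zeta\,yu\right].$$

The expectation of $w-\kappa y\sigma_y$ vanishes in $\zeta u$, and in $\eta$ its modulus is at most $C\epsilon Q$. Therefore

$$Q+\langle w-\kappa y\sigma_y\rangle\ge(1-C\epsilon)\,Q+2\,{\rm Re}\langle\eta,f\rangle\ge-(1+C'\epsilon)\langle f,L^{-1}f\rangle.$$

The spinors $\zeta$ and $(\sigma_y-p)\zeta$ are orthogonal, so

$$\langle f,L^{-1}f\rangle=\kappa^2|\zeta|^2\left[p^2\langle\partial_yu,L\partial_yu\rangle+\tfrac12\chi(1-p^2)\right].$$

Also $\|w\|^2/(2\beta)=2\beta\kappa^2p^2\|u\partial_yu\|^2$, while (6) gives $\langle\partial_yu,L_+\partial_yu\rangle=\frac12$. By (21), $|\zeta|^2$, $N$, $p$ and $s_x$ equal $1$, $1$, $\sin\varphi$ and $\cos\varphi$ up to $O(\sqrt\epsilon)$. Substitution in (5) gives

$$U\ge-\nu\cos\varphi-\tfrac12(\chi-1)\kappa^2\cos^2\varphi-C\epsilon^{5/2}=\epsilon^2V(\varphi)-C\epsilon^{5/2}.\tag{22}$$

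The longitudinal kinetic energy density is at least $\frac18(1-C\sqrt\epsilon)(\partial_x\varphi)^2$. Hence

$$K\ge\epsilon F[\varphi]-C\epsilon^{3/2}.\tag{23}$$

*Upper bound.* Given a periodic $\varphi(\bar x)\in H^1$, set $\zeta=(e^{-i\varphi/2},e^{i\varphi/2})/\sqrt2$ and

$$\Psi_\varphi=\zeta u-\kappa\sin\varphi\;\zeta\,\partial_yu+\kappa(\sigma_y-\sin\varphi)\zeta\,L^{-1}(yu).\tag{24}$$

This field has relative phase $\varphi$, and it has $\eta=-L^{-1}f$, $S_z=0$ and $n-u^2=w/\beta+O(\kappa^2)$. It saturates each step leading to (22), so $U=\epsilon^2V+O(\epsilon^3)$. Thus $K=\epsilon F[\varphi]+O(\epsilon^2)$, uniformly on bounded sets of $H^1$.

*The vacua.* Fix $M>\max|V|$ and a small closed interval about $\pi$ on which $\pi$ is the only minimum of $V$. Minimise $U$ over the $x$-independent fields with $U\le M\epsilon^2$ and with $\varphi$ in that interval. By (22) and (24), the minimiser has $V(\varphi)\le V(\pi)+C\sqrt\epsilon$. So $\varphi\to\pi$, and neither constraint is active. The same bounds show that a global minimiser has $\varphi\to0$. The proof of Theorem 1(b) used only local minimality, so (a) follows.

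*The barrier.* A path of fields with $K\le M\epsilon$, for any fixed $M$, defines a continuous path of phases. Equation (23) then gives the lower bound in (b).

For the upper bound, insert a nearly optimal path of phases into (24). It remains to join each vacuum to the field (24) having the same relative and overall phases. Both fields lie within $O(\epsilon)$ of the same $\zeta u$, in the transverse energy norm. In that neighbourhood (5) is a convex quadratic functional up to $O(\epsilon^3)$. The straight segment between the two fields therefore raises $K$ by at most $O(\epsilon^2)$ above its end values. Changing the overall phase costs nothing, and moving the constant relative phase to $\pi$ or $0$ costs $o(\epsilon)$. This proves (b). Part (c) is proved in Appendix B. ∎

The factor $\chi-1$ in (17) has a simple meaning. Near $\varphi=0$ or $\pi$, the gas lowers its energy by $\frac12\chi\kappa^2$ by twisting its phase. Near $\varphi=\pm\pi/2$, it gains $\frac12\kappa^2$ by moving as a whole. The difference is the barrier, and $\chi-1\ge8\alpha/9$ by (7).

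On an infinite line, the first integral of the static form of (19) gives the critical bubble energy

$$4\epsilon\,k_BT_{CO}\left[\sqrt{\lambda^2-1}-\lambda^{-1}\operatorname{arcosh}\lambda\right].$$

Here $k_BT_{CO}=\hbar\rho_0(\hbar\omega_0/m)^{1/2}$ is the cross-over scale used in Ref. [7].

## IV. Experimental realisation

We take the ${}^{41}$K trap of Ref. [7], with $\omega_\perp=2\pi\times428$ Hz, $\omega_0\approx2\pi\times300$ Hz and $\epsilon=0.05$. We therefore set $\alpha=0.7$ and $\nu=1.75\times10^{-3}$, with $a_\perp=0.76\ \mu$m. Equations (7) and (8) give

$$E\le1.304,\qquad\mu\le1.573,\qquad\Delta\ge0.73,\qquad0.62\le\chi-1\le0.79.$$

Hence $c_3^2-1\le6.15$ and $c_1^2+2c_2^2\le18.42$, so (12) holds for $\kappa\le0.093$. The right-hand side of (13) exceeds $1.759\times10^{-3}$ at $\kappa=0.080$ and $2.26\times10^{-3}$ at $\kappa=0.093$. It is concave in $\kappa^2$. Theorem 1 therefore applies, with no small-$\epsilon$ approximation, throughout

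$$0.080\le\kappa\le0.093.$$

This is the range certified by our estimates. We do not claim that stability ends at either limit.

At $\kappa=0.080$ the parameter $\lambda$ lies between $1.5$ and $1.7$, close to the value $1.5$ used in Ref. [7]. The required couplings are

$$\Omega_0=2\pi\times1.5\ {\rm Hz},\qquad\Omega'=2\pi\times90\ {\rm Hz}/\mu{\rm m}.$$

The uniform part is the same as in the modulated scheme. The gradient could be supplied by an RF quadrupole field proportional to $y\,\mathbf e_y-z\,\mathbf e_z$, with the bias field along $z$. The component parallel to the bias field drops out in the rotating wave approximation.

The preparation protocol of Ref. [7], which reverses the sign of the uniform coupling, remains available. For $\nu<0$ the global minimum has $s_x<0$, and a stable minimum with $s_x<0$ exists for all $|\nu|<\nu_*$.

The main new technical demand is alignment. An offset $y_0$ between the RF node and the trap axis adds a uniform coupling $\kappa y_0\sigma_y$, which is comparable to $\nu$ when $y_0\approx17$ nm. A constant offset can be cancelled by adjusting the uniform RF field. Drifts, and variations along the waveguide, must be kept well below this scale.

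## V. Conclusion

A two-component Bose gas can support a relativistic false vacuum without any damping. With a stationary transverse gradient in place of the modulation, both vacua are free of exponentially growing modes at all wave numbers, and the false vacuum is protected by a finite energy barrier. The weak-coupling limit has the same potential and the same metastability condition $\lambda>1$ as the time-averaged theory. Whether the analogue works no longer depends on the poorly known value of $\gamma$.

The proof of Theorem 1(a) and (b) for small $\nu$ uses only the positivity of the coefficients of $n^2$ and $S_z^2$, and harmonic confinement along $y$. It therefore also covers a planar gas, and any inter-component coupling with $|g_{12}|<g$, where $g$ is the intra-component coupling.

These results are at the level of Gross–Pitaevskii theory, and they do not change the threshold (1) for the modulated drive itself. We have not calculated the nucleation prefactor, the thermal and quantum corrections to $V$, or the effect of unequal intra-component scattering lengths. These will be needed for a quantitative comparison with measured decay rates.

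## Appendix A: Transverse estimates

*Moments.* Let $E_k$, $E_p$ and $E_i$ be the kinetic, trap and interaction energies of a normalised profile. Minimising over dilations gives the energy $2\sqrt{(E_k+E_i)E_p}$. For the minimiser $u$, it follows that $E_k+E_i=E_p=E/2$, and $E^2$ is the minimum of $4(E_k+E_i)E_p$ over all profiles.

The uncertainty principle gives $4E_kE_p\ge1$. The product $\int r^2u^2\int u^4$ is smallest for an inverted parabolic density, where it equals $4/(9\pi)$. Hence $4E_iE_p\ge8\alpha/9$. A Gaussian has $4E_kE_p=1$ and $4E_iE_p=\alpha$. This proves the bounds on $E^2$.

The bound on $\mu$ follows from $\mu=E+E_i$ and $E_i=E/2-E_k\le E/2-1/(2E)$.

The identity $\langle r^2u,Lu\rangle=0$ reads

$$\tfrac12\|r\nabla u\|^2-1+\tfrac12\int r^4u^2+\beta\int r^2u^4=\mu E.$$

Since $\int u\,\mathbf r\cdot\nabla u=-1$, we have $\|r\nabla u\|\ge1$. Thus $\int r^4u^2\le2\mu E+1\le3E^2$. Angular averaging supplies a factor $3/8$ for $\int y^4u^2$.

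Finally, $\|yu\|^2=E/2$ and $\langle yu,Lyu\rangle=\frac12$. The Cauchy–Schwarz inequality gives $\chi\ge E^2$, and the gap gives $\chi\le E/\Delta$. This completes (7).

*Gap.* We have $L\ge h-\mu$. By the min-max principle, excited radial states and states of angular momentum at least two have eigenvalues at least $3-\mu$.

Let $f$ be a real, normalised eigenfunction of angular momentum one, odd in $y$, with eigenvalue $\Delta_1$. On the half-plane $y>0$, put $A=yu$ and $B=-\partial_yu$. By (6), $LA=B$ and $L_+B=A$. Both functions are positive, $B$ strictly so by the maximum principle. The ground state substitution on each half-plane gives

$$\langle f,Lf\rangle\ge\int\frac BA\,f^2,\qquad\langle f,L_+f\rangle\ge\int\frac AB\,f^2.$$

The product of the right-hand sides is at least one. Since $\langle f,hf\rangle\ge2$, we also have $\beta\int u^2f^2\le\Delta_1+\mu-2$. Hence $\Delta_1(3\Delta_1+2\mu-4)\ge1$, which proves (8).

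*Equation (9).* Let $D$ be the central disc on which $\int_Du^2=\frac12$. In the distribution $u^2$, the variable $r^2$ has a decreasing probability density, so its median is at most its mean. The area of $D$ is therefore at most $\pi E$.

Let $\tau=1$ on $D$ and $\tau=-1$ outside. For $\Sigma=1$ or $\sigma_z$,

$$\langle\Sigma\rangle=2\int_D\Psi^\dagger\Sigma\Psi-\langle\tau\Sigma\rangle.$$

Because $\langle u,\tau u\rangle=0$, we have $|\langle\tau\Sigma\rangle|\le2\sqrt N\|\eta\|\le c_2\sqrt{NQ}$. By the Cauchy–Schwarz inequality, both $2|\int_D(n-u^2)|$ and $2|\int_DS_z|$ are at most $2\sqrt{\pi E}\sqrt{2I/\beta}=c_1\sqrt I$.

*Equation (10).* The spin density matrix has eigenvalues $(N\pm|\mathbf s|)/2$. It is the sum of the rank-one matrix $\zeta\zeta^\dagger$ and a non-negative matrix of trace $\|\eta\|^2$. Its smaller eigenvalue is thus at most $\|\eta\|^2$, and its larger one is at most $N$.

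*Equation (11).* Write $f=\zeta u+\eta$, now with scalar $\zeta$, and put $Q=\langle f,Lf\rangle$. The term in $|\zeta|^2$ vanishes by parity. The cross term in $\langle f,yf\rangle$ is at most $|\zeta|\sqrt{2EQ/\Delta}$. Since $h+ty\ge1-t^2/2$ for all real $t$,

$$\langle\eta,y\eta\rangle^2\le2\|\eta\|^2\langle\eta,(h-1)\eta\rangle\le2\|\eta\|^2\left(1+\frac{\mu-1}\Delta\right)Q.$$

Adding the two contributions and using $|\zeta|^2+\|\eta\|^2=\|f\|^2$ gives (11).

## Appendix B: Nonlinear dynamics

A sine-Gordon limit has been proved for the easy-plane Landau–Lifshitz equation by de Laire and Gravejat [17]. Here the transverse modes must also be eliminated, and we use a compactness argument.

Put $\bar\kappa=\kappa/\epsilon$ and $R_j=(|\Psi_j|^2-u^2/2)/\epsilon$, so that $I=\beta\epsilon^2\sum_j\|R_j\|^2$. Since $K$ does not increase, (20) and (21) hold at all times. The following quantities are therefore bounded in $L^2(d\bar x)$, uniformly in time:

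- $\|\Psi'\|$ and $\|R_j\|$;
- the transverse energy norm of $\eta/\epsilon$;
- $(|\zeta_j|^2-\frac12)/\epsilon$.

Dividing (4) by $\epsilon$ gives

$$\frac{i\dot\Psi_j}{1-i\gamma}=-\frac\epsilon2\Psi_j''+L\frac{\eta_j}\epsilon+2\beta R_j\Psi_j-\bar\kappa y(\sigma_y\Psi)_j+\epsilon\left[\left(\tfrac12\bar\kappa^2-\alpha\sigma_x\right)\Psi\right]_j.\tag{B1}$$

Projection onto $u$ shows that $\dot\zeta$ is bounded in $H^{-1}$, while $\zeta$ is bounded in $H^1$. By interpolation and the Arzelà–Ascoli theorem, a subsequence converges uniformly on bounded time intervals, with $\zeta_j\to e^{i\theta_j}/\sqrt2$. By (21), $\Psi\to\zeta u$ uniformly in the transverse $L^2$ norm. The projected limit of (B1) shows that $\dot\theta_j$, like $\theta_j'$, is bounded in $L^2$.

Pass to a further subsequence on which, weakly,

$$\eta_j/\epsilon\rightharpoonup\zeta_j(a_j+ib_j),\qquad(|\zeta_j|^2-\tfrac12)/\epsilon\rightharpoonup n_j,$$

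with real $a_j,b_j\perp u$. Then $R_j\rightharpoonup uA_j$, where $A_j=n_ju+a_j$. The nonlinear term in (B1) is a product of a weakly and a strongly convergent factor, so we may take the limit in the sense of distributions. With $\varphi=\theta_2-\theta_1$, the real and imaginary parts give

$$L_+A_j=-\dot\theta_ju+\bar\kappa\,yu\sin\varphi,\qquad Lb_{1,2}=\mp\bar\kappa\,yu\cos\varphi.\tag{B2}$$

Using (6), parity, and the definitions of $v$ and $\chi$, we find

$$n_j=-\frac{\dot\theta_j}{2v^2},\qquad\langle yu,a_j\rangle=\tfrac12\bar\kappa\sin\varphi,\qquad\langle yu,b_2-b_1\rangle=\chi\bar\kappa\cos\varphi.$$

Terms quadratic in $\eta$ are $O(\epsilon^2)$ in $L^1(d\bar x)$. It follows that $s_z/\epsilon\rightharpoonup\dot\varphi/(2v^2)$, and that

$$\langle y\sigma_x\rangle/\epsilon\rightharpoonup\bar\kappa\,{\rm Re}\left[e^{i\varphi}(\sin\varphi+i\chi\cos\varphi)\right]=-\bar\kappa(\chi-1)\sin\varphi\cos\varphi.$$

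Now use the exact balance law for the population difference,

$$\partial_ts_z+\partial_x{\rm Im}\langle\Psi,\sigma_z\partial_x\Psi\rangle=-2\nu s_y+2\kappa\langle y\sigma_x\rangle-2\gamma\,{\rm Re}\langle\sigma_z\Psi,G\rangle.\tag{B3}$$

The current divided by $\epsilon$ tends weakly to $-\varphi'/2$, and $s_y\to\sin\varphi$.

In ${\rm Re}\langle\Psi_j,G_j\rangle/\epsilon$, the bounds above show that only the interaction term survives as a distribution. Since $L_+u=2\beta u^3$, Eq. (B2) gives its limit as

$$\beta\int u^3A_j=\tfrac12\langle u,L_+A_j\rangle=-\tfrac12\dot\theta_j.$$

Dividing (B3) by $\epsilon^2$ and using $\bar\kappa^2(\chi-1)=\alpha\lambda^2$, we obtain

$$\frac{\ddot\varphi}{2v^2}-\frac{\varphi''}2=-2\alpha\sin\varphi-2\alpha\lambda^2\sin\varphi\cos\varphi-\bar\gamma\dot\varphi,$$

which is (19).

The initial phase passes to the limit by uniform convergence. The initial velocity follows by testing (B3) with functions which do not vanish at $\bar t=0$. Since $V_{,\varphi}$ is Lipschitz, the finite-energy solution of (19) with these data is unique. Every subsequence thus has the same limiting phase, which proves Theorem 2(c). ∎
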